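\documentclass[11pt,leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\gbar}{\overline{g}}
\newcommand{\ghat}{\widehat{g}}
\newcommand{\rhat}{\widehat{\rho}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\p}{\partial}

\begin{document}
\title[ALH metrics to all orders]{Conformal compactification of asymptotically locally hyperbolic metrics to all orders}
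\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize smoothly conformally compact asymptotically hyperbolic manifolds intrinsically. They are the complete manifolds of bounded geometry that contain an essential subset and whose normal curvature has an asymptotic expansion in powers of $e^{-r}$, subject to one algebraic identity. The length of a finite expansion determines the H\"older exponent of the compactification, including the endpoint in the Einstein case. We also extend the theorems of Bahuaud and Gicquaud to every rate $a>2$ of curvature decay. We give a necessary and sufficient condition on the Ricci tensor for the optimal regularity $\cC^a_*$, and we show that beyond a sharp threshold the end is asymptotic, at the same rate, to an exactly hyperbolic end.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An asymptotically hyperbolic metric is usually defined by means of a compactification that is given in advance. It is natural to ask whether the compactification, and its regularity, can be read off from the geometry of the open manifold. In the asymptotically flat setting, coordinates at infinity were constructed from curvature decay and volume growth by Bando, Kasue and Nakajima \cite{BKN}. The hyperbolic problem was posed by Bahuaud \cite{Bahuaud}. The answers recalled below all give fewer than three derivatives of the compactified metric, and our aim is to treat every order.

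We begin with the definitions. Throughout, $(M^{n+1},g)$ is a smooth, connected, complete, noncompact Riemannian manifold. An \emph{essential subset} is a compact domain $K$ with smooth convex boundary $Y$ such that $\sec<0$ on $M\setminus\mathring K$ and the normal exponential map $Y\times[0,\infty)\to M\setminus\mathring K$ is a diffeomorphism. We write $r$ for the distance to $K$. Coordinates $y$ on $Y$, together with $e^{-r}$, are \emph{compactified Fermi coordinates}. Let $\cR$ be the curvature tensor, $\mathcal K$ the tensor of constant curvature $+1$, and $\cE=\cR+\mathcal K$. The metric is \emph{asymptotically locally hyperbolic (ALH) of order $a$} if $|\cE|_g=O(e^{-ar})$. It has \emph{bounded geometry} if $\nabla^j\cR$ is bounded for every $j\ge0$.

Regularity is measured in the H\"older--Zygmund spaces $\cC^s_*$. Recall that $\cC^{k+\alpha}_*=\cC^{k,\alpha}$ and $\cC^{k,1}\subset \cC^{k+1}_*\subset\cC^{k,\alpha}$ for $0<\alpha<1$. We say that $g$ is \emph{asymptotically hyperbolic (AH) of class $X$} if $M$ is diffeomorphic to the interior of a smooth compact manifold with boundary, with a smooth defining function $\rho$, in such a way that $\gbar=\rho^2g$ extends to a Riemannian metric of class $X$ with $|d\rho|_{\gbar}=1$ on the boundary.

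Our starting point is the following result.

\begin{theorem}[Bahuaud--Gicquaud \cite{BG}]\label{thm:BG}
Suppose that $(M,g)$ has an essential subset, is ALH of order $a\le2$, and satisfies $|\nabla\cR|=O(e^{-ar})$. If $a>1$, suppose also that $|\nabla^2\cR|=O(e^{-ar})$. Then in compactified Fermi coordinates $e^{-2r}g$ is of class $\cC^a_*$ if $a\ne1,2$, and of class $\cC^b_*$ for every $b<a$ if $a=1,2$.
\end{theorem}

Hu, Qing and Shi \cite{HQS} and Gicquaud \cite{Gicquaud} recovered most of this without the hypotheses on derivatives. For $a>2$, Hu, Qing and Shi showed that $|\nabla\cR|=O(e^{-ar})$ gives a compactification of class $\cC^{2,\alpha}$ for some $\alpha$. Earlier, Shi and Tian \cite{ShiTian} had shown, for manifolds with a pole, that the conformal infinity is locally conformally flat if $a>2$ and $n\ge4$.

A generic smooth AH metric is ALH of order $1$ only, so decay rates cannot characterize higher regularity. We replace decay by asymptotic expansions. A tensor $T$ has an \emph{expansion to order $b$} if
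\[
T=\sum_{1\le j<b}e^{-jr}T_j+O(e^{-br})\quad\text{on }M\setminus K,
\]
where the $T_j$ are bounded and parallel along the geodesics normal to $Y$. No regularity of the $T_j$ along $Y$ is assumed. Let $F$ be the symmetric endomorphism of $\p_r^\perp$ defined by
\[
g(FX,X)=-\sec(\p_r,X)-1\quad\text{for unit vectors }X\perp\p_r .
\]

\begin{maintheorem}\label{thm:A}
Suppose that $(M,g)$ has bounded geometry and an essential subset $K$, and let $0<a\le\infty$. The following are equivalent.
\begin{enumerate}
\item $g$ is AH of class $\cC^b_*$ for every $b<a$.
\item In compactified Fermi coordinates, $e^{-2r}g$ extends to a metric of class $\cC^b_*$ for every $b<a$.
\item $F$ has an expansion to every order $b<a$, and $F_2=F_1^2$ if $a>2$.
\end{enumerate}
In that case the $\cC^{b+1}_*$ structure defined by the Fermi coordinates is independent of $K$.

In particular, a complete manifold is AH of class $\cC^\infty$ if and only if it has bounded geometry and an essential subset, and $F\sim\sum_{j\ge1}e^{-jr}F_j$ with $F_2=F_1^2$.
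\end{maintheorem}

The endpoint cannot be added: for $a>2$ an expansion to order $a$ does not imply class $\cC^a_*$ (Section \ref{sec:examples}). We do reach the endpoint in the two situations studied in \cite{BG}, namely decaying curvature and Einstein metrics. Given a rate $a$ and a number $s>2$, consider the condition
\begin{equation}\tag{$\mathrm{Ric}_s$}
\|\Ric+ng\|_{\cC^{s-2}_*(B_p)}=O(e^{-ar(p)}),
\end{equation}
where the norm is taken in a harmonic chart $B_p$ of fixed size about $p$ (Section \ref{sec:harmonic}). It holds if $g$ is ALH of order $a$ and $|\nabla^j\Ric|=O(e^{-ar})$ for $1\le j\le\lceil s\rceil-2$.

\begin{maintheorem}\label{thm:B}
Suppose that $(M,g)$ has an essential subset and is ALH of order $a>2$. Then $g$ is AH of class $\cC^a_*$ if and only if $(\Ric_a)$ holds.

If $|\nabla^j\cR|=O(e^{-ar})$ for all $j\ge1$, then $e^{-2r}g$ has this regularity in compactified Fermi coordinates. Even then, $g$ need not be AH of class $\cC^b_*$ for any $b>a$.
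\end{maintheorem}

The construction also applies when $a\le2$, where it needs no condition on $\Ric$. For fast decay we can identify the end. Set $a_n=3$ if $n=2,3$, and $a_n=2$ otherwise. The space $\cC^s_{*,a}$, defined in Section \ref{sec:spaces}, consists of the tensors that are $O(e^{-ar})$ in $\cC^s_*$ on balls of fixed size.

\begin{maintheorem}\label{thm:C}
Suppose that $(M,g)$ has an essential subset and is ALH of order $a>a_n$. Then outside a compact set
\[
g=g_H+h,\qquad h\in\cC^2_{*,a},
\]
where $g_H$ is smoothly conformally compact and has constant curvature $-1$. Moreover $h\in\cC^s_{*,a}$ whenever $(\Ric_s)$ holds. If $n\ge2$ and $Y$ is simply connected, $g_H$ is isometric to the complement of a compact set in $\bH^{n+1}$. For every $n\ge2$ the theorem fails when $a=a_n$.
\end{maintheorem}

Thus, when $Y$ is simply connected, $n\ge4$ and $a>(n+1)/2$, the chart at infinity that is assumed in the definition of mass \cite{CH} exists automatically. For $n\ge2$ and $a>n+1$ the mass integrals vanish in this chart. The rigidity part of the positive mass theorem \cite[Theorem 4.1]{CH} then shows that such a manifold is $\bH^{n+1}$ if it is spin and $\Scal\ge-n(n+1)$.

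Finally we consider Einstein metrics, $\Ric=-ng$, for which $\cE$ is the Weyl tensor $\cW$. Bahuaud and Gicquaud observed that regularity beyond $\cC^2$ leaves no trace in the decay rates of the tensors $\nabla^j\cW$. It can nevertheless be detected exactly from the curvature.

\begin{maintheorem}\label{thm:D}
Let $(M,g)$ be Einstein with an essential subset, and let $k\ge2$ and $0<\alpha<1$. Then $g$ is AH of class $\cC^{k,\alpha}$ if and only if $\cW$ has an expansion
\[
\cW=\sum_{j=2}^ke^{-jr}\cW_j+O(e^{-(k+\alpha)r}).
\]
\end{maintheorem}

We do not give a criterion for a fixed finite regularity when the metric is neither Einstein nor ALH of the corresponding order.

We briefly describe the proofs. As in \cite{Bahuaud,BG} we integrate along normal geodesics, but we use the linear Jacobi equation in a parallel frame, as Pinoy \cite{Pinoy} does in the complex hyperbolic setting. The main point is that, once scale-invariant bounds are known, regularity in the normal direction alone implies regularity in all directions. When bounded geometry is not assumed we smooth the metric by the Ricci flow. This idea goes back to \cite{BMR} and was brought to the present problem in \cite{HQS}. We run the flow for a fixed time only, and return to $g$ by a change of gauge built from harmonic charts.

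Section \ref{sec:background} contains the notation and the function spaces. In Section \ref{sec:jacobi} we analyze the Jacobi system. Theorems \ref{thm:A} and \ref{thm:B} are proved in Section \ref{sec:regularization}, Theorem \ref{thm:C} in Section \ref{sec:fast}, and Theorem \ref{thm:D} in Section \ref{sec:einstein}.

\section{Background and Notation}\label{sec:background}

We write $E(g)=\Ric_g+ng$. A prime denotes $\p_r$, and $*$ denotes a bilinear expression with constant coefficients.

\subsection{Function spaces}\label{sec:spaces}
We work in finitely many boundary charts $z=(y,\rho)\in W\times(0,\rho_0]$, with $W$ a closed ball, and shrink them when convenient. For $s\in\bR$, let $\cS^s$ be the space of functions, smooth for $\rho>0$, such that
\begin{equation}\label{eq:symbol}
|\p^\mu u|\le C_\mu\,\rho^{s-|\mu|}
\end{equation}
for every multi-index $\mu$ in the variables $(y,\rho)$. Let $\cA^s$ be the larger space in which \eqref{eq:symbol} is required only for $|\mu|>s$.

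For $s>0$ we use the standard description of $\cC^s_*$ by polynomials. A bounded continuous function is in $\cC^s_*$ if on each ball of radius $\delta$, intersected with the chart, it is within $C\delta^s$ of a polynomial of degree at most $s$. The \emph{Whitney ball} about $z$ has radius $\rho(z)/2$. We write $u\in\cC^s_{*,a}$ if the restriction of $u$ to this ball, rescaled to unit size, has $\cC^s_*$ norm $O(\rho(z)^a)$. By \emph{interpolation} we mean the inequality $\|u\|_{\cC^j}\le C\|u\|_{\cC^0}^{1-j/m}\|u\|_{\cC^m}^{j/m}$ on rescaled Whitney balls or intervals.

\begin{lemma}\label{lem:calc}
These spaces have the following properties.
\begin{enumerate}
\item $\cA^s$ decreases with $s$, $\p\cA^s\subset\cA^{s-1}$ and $\rho\cA^s\subset\cA^{s+1}$. We have $\cA^s=\cS^s$ for $s<0$ and $\cA^s\subset\cS^0$ for $s>0$.
\item If $\p_\rho u\in\cA^{s-1}$, then $u\in\cA^s$.
\item If $s\le c$ and $c\ne0$, then $\cA^c\cdot\cA^s\subset\cA^{s+\min(c,0)}$.
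\item Let $c>0$. Smooth functions of elements of $\cA^c$ lie in $\cA^c$. If a map $\Phi$ between charts has components in $\cA^{c+1}$ and $\rho\circ\Phi\asymp\rho$, then $u\circ\Phi\in\cA^s$ for $u\in\cA^s$ and $s\le c+1$.
\item Let $u=O(\rho^s)$. If $u\in\cA^s$, then $u\in\cS^s$. If $u\in\cS^0$, then $u\in\cS^b$ for every $b<s$.
\item If $s>0$ and $u\in\cA^s$ vanishes at $\rho=0$, then $u/\rho\in\cA^{s-1}$.
\item If $u\in\cS^0$ and $u=\sum_{0\le j<s}\rho^ju_j(y)+O(\rho^s)$ with bounded $u_j$, then $u\in\cA^b$ for every $b<s$.
\item For $s>0$ we have $\cC^s_*=\cA^s+\cC^s_{*,s}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $u\in\cA^s$, repeated integration from $\rho=\rho_0$ shows that $\p^\mu u$ is bounded if $|\mu|<s$ and is $O(1+|\log\rho|)$ if $|\mu|=s$. The assertions follow from this and the Leibniz rule.

(2) If $|\mu|>s$, integrate $\p_\rho\p^\mu u=O(\rho^{s-1-|\mu|})$ from $\rho=\rho_0$, where $u$ is smooth.

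(3) The case $c<0$ is the Leibniz rule. Let $c>0$, $u\in\cA^c$, $v\in\cA^s$, and consider $\p^iu\,\p^jv$ with $i+j>s$. If $j>s$, use $u\in\cS^0$. If $j<s$, then $\p^jv$ is bounded, and we use $u\in\cA^{s-j}$. If $j=s$, then $i\ge1$, so $\p^iu=O(\rho^{\delta-i})$ for some $\delta>0$, which absorbs the logarithm. In each case the product is $O(\rho^{s-i-j})$.

(4) Apply (2) to $\p_\rho f(u)=df(u)\,\p_\rho u$. If $c<1$, use $df(u)\in\cS^0$. If $c\ge1$, then $df(u)\in\cA^{c-1/2}$ by induction, and we use (3). The statement on $u\circ\Phi$ is the chain rule when $s<0$. It follows in general by induction from $\p_\rho(u\circ\Phi)=(\p u\circ\Phi)\,\p_\rho\Phi$.

(5) Interpolate between $u$ and its derivatives of high order.

(6) Let $k=\lfloor s\rfloor$ and $v=\rho^{k+1}\p_\rho^k(u/\rho)$. This is a linear combination of the functions $\rho^j\p_\rho^ju$, so it lies in $\cA^s$ and vanishes at $\rho=0$. Since $\p_\rho v=\rho^k\p_\rho^{k+1}u=O(\rho^{s-1})$, we get $v\in\cS^s$ from (5). Now apply (2) $k$ times.

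(7) Fix an integer $N\ge s$. The remainder in the expansion has bounded $\rho\p_\rho$-derivatives of all orders. Interpolation on each line $y=\mathrm{const}$ gives $\rho^N\p_\rho^Nu=O(\rho^b)$ for every $b<s$. By (5), $\p_\rho^Nu\in\cS^{b-N}$ for every $b<s$. Apply (2) $N$ times.

(8) Let $N=\lfloor s\rfloor+1$ and consider a ball of radius $\delta$ about $(y,\rho)$. If $u\in\cA^s$, its Taylor polynomial of degree $N-1$ at $(y,\rho+2\delta)$ has error at most
\[
C\delta^N\int_0^1(1-t)^{N-1}\big(\delta(1-t)\big)^{s-N}dt\le C\delta^s .
\]
If $u\in\cC^s_{*,s}$, we use the local norm when $\delta\le\rho/2$ and the bound $|u|\le C\delta^s$ otherwise. So both spaces lie in $\cC^s_*$.

For the converse we use a convolution similar to that of \cite{AILS}. Let $\chi\in\cC^\infty_c(B_{1/4})$ have integral $1$ and vanishing moments of orders $1,\dots,N-1$. Put $u_0(z)=\int\chi(w)\,u(z+\rho(z)w)\,dw$. This operation fixes polynomials of degree less than $N$. Near each Whitney ball there is such a polynomial $P$ with $u-P=O(\rho^s)$ in the rescaled $\cC^s_*$ norm. Then $u_0-P=O(\rho^s)$ in every rescaled $\cC^m$ norm. Hence $u_0\in\cA^s$ and $u-u_0\in\cC^s_{*,s}$.
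\end{proof}

A tensor belongs to one of these spaces if its components in the frame $\rho\p_{z^i}$ do. Thus the components of $g=\rho^{-2}\gbar$ are the $\gbar_{ij}$. If $\gbar_{ij}$ and $\gbar^{ij}$ are in $\cS^0$, so are the connection coefficients of $g$ in this frame, and therefore
\begin{equation}\label{eq:covariant}
T\in\cS^s\iff|\nabla^jT|_g=O(\rho^s)\ \text{ for all }j\ge0.
\end{equation}

\subsection{AH metrics and essential subsets}\label{sec:AH}
Let $g$ be AH of class $\cC^s_*$ and let $0<\epsilon<\min(s,1)$. Then $|d\log\rho|_g=1+O(\rho^\epsilon)$, so $-\log\rho$ differs by a bounded function from the distance to any compact set.

Suppose that $g$ is AH of class $\cA^s$. The components of $\cE$ are smooth functions of $\gbar$, $\rho\p\gbar$ and $\rho^2\p^2\gbar$. Hence $\cE$ and $E(g)$ lie in $\cA^s$, and $g$ has bounded geometry. These tensors vanish at the boundary, so they are $O(\rho^\epsilon)$. The conformal transformation law gives
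\begin{equation}\label{eq:hessian}
\rho\,\nabla^2(\rho^{-1})=|d\rho|^2_{\gbar}\,g-\rho^{-1}\overline\nabla{}^2\rho=g+O(\rho^\epsilon).
\end{equation}
By the following lemma, $g$ has an essential subset.

\begin{lemma}\label{lem:essential}
Let $f\ge0$ be a smooth proper function on $M$. Suppose that $df\ne0$, $\nabla^2f>0$ and $\sec<0$ on $\{f\ge c\}$. Then $\{f\le c\}$ is an essential subset.
\end{lemma}

\begin{proof}
The boundary is convex, and $f$ is convex and increasing along outward normal geodesics. So the normal exponential map is a proper map into $\{f\ge c\}$. There are no focal points, and every component of $\{f\ge c\}$ meets the boundary, so the map is a covering. It has one sheet because each boundary point has one preimage.
\end{proof}

\subsection{The Jacobi system}
Fix an essential subset and put $\rho=e^{-r}$ and $\gbar=\rho^2g$. Extend a local orthonormal frame $e_1,\dots,e_n$ of $Y$ by parallel transport along the normal geodesics. Then $g=dr^2+\sum(\theta^i)^2$, where the $\theta^i$ are one-forms on $Y$ depending on $r$. Let $S$ be the shape operator of the level sets of $r$, let $\eta=S\theta$, and let $\omega^i_j$ be the connection forms of the level sets. We regard $F$ as a matrix in this frame. The Jacobi equation and the definition of curvature give
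\begin{equation}\label{eq:jacobi}
\theta'=\eta,\qquad\eta'=(I+F)\theta,\qquad\omega'=\cE*\theta .
\end{equation}
Estimates of $\theta,\eta,\omega$ refer to their components in the coordinates $y$. Let $J$ be the matrix of $\rho\theta$. Then
\begin{equation}\label{eq:J}
\gbar=d\rho^2+(J^TJ)_{\alpha\beta}\,dy^\alpha dy^\beta,\qquad\rho^2\p_\rho^2J-\rho\,\p_\rho J=FJ .
\end{equation}
If $F=O(e^{-cr})$ for some $c>0$, then $S\to I$ uniformly, and $J$ and $J^{-1}$ are bounded. This is the comparison theorem \cite[Theorem 2.2]{BG}, whose proof involves no curvature other than $F$.

\section{Analysis of the Jacobi system}\label{sec:jacobi}

We first prove scale-invariant estimates. After that, by Lemma \ref{lem:calc}(2), only derivatives in $\rho$ need to be considered.

\begin{lemma}\label{lem:S0}
Suppose that $g$ has bounded geometry and that $F=O(e^{-cr})$ for some $c>0$. Then $J$, $J^{-1}$ and the frame components of $\cR$ lie in $\cS^0$.
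\end{lemma}

\begin{proof}
We claim that $\p_y^m(\theta,\eta,\omega)=O(e^{(m+1)r})$ for every $m$. For $m=0$ this follows from the comparison theorem and \eqref{eq:jacobi}. Suppose that it holds for all orders less than $m$. The frame components of any tensor $T$ satisfy
\[
\p_yT=\theta*\nabla T+\eta*T+\omega*T,\qquad T'=\nabla_{\p_r}T .
\]
Applying the first identity repeatedly, we find that $\p_y^j\nabla^l\cR=O(e^{jr})$ for all $j\le m$ and all $l$. Hence $u=\p_y^m\theta$ satisfies $u''=(I+F)u+O(e^{(m+1)r})$, and
\[
(|u|+|u'|)'\le(1+|F|)(|u|+|u'|)+Ce^{(m+1)r}.
\]
Gronwall's inequality gives the claim for $\theta$ and $\eta$. The last equation of \eqref{eq:jacobi} gives it for $\omega$.

The estimates of $\p_y^j\nabla^l\cR$ now hold for all $j$ and $l$, so the components of $\cR$ are in $\cS^0$. Differentiating \eqref{eq:jacobi} in $r$ gives $J\in\cS^0$. Since $J^{-1}$ is bounded, it is in $\cS^0$ too.
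\end{proof}

In particular \eqref{eq:covariant} holds, and it holds equally for components in the parallel frame.

Equation \eqref{eq:J} is singular at $\rho=0$. We remove the singularity by differentiating it. Set
\[
A=\rho^{-1}F,\qquad B=\rho^{-1}(A^2-\p_\rho A).
\]
Then \eqref{eq:J} reads $\rho\,\p_\rho^2J=\p_\rho J+AJ$. Its derivative is $\rho\,\p_\rho^3J=(\p_\rho A)J+A\,\p_\rho J$. Eliminating $\p_\rho J$, we obtain
\begin{equation}\label{eq:regular}
\p_\rho A=A^2-\rho B,\qquad\p_\rho^3J=A\,\p_\rho^2J-BJ .
\end{equation}

\begin{prop}\label{prop:fermi}
Under the hypotheses of Lemma \ref{lem:S0}, for every $a>0$,
\[
\gbar_{ij}\in\cA^a\iff J\in\cA^a\iff B\in\cA^{a-3}.
\]
These conditions hold if $F\in\cS^a$. If $a$ is not an integer, they hold if and only if $F\in\cA^a$ and, when $a>2$, the Taylor coefficients of $F$ in $\rho$ satisfy $F_2=F_1^2$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:calc}(5), $F\in\cS^c$ for some irrational $c\in(0,a)$. Equation \eqref{eq:J} gives $\p_\rho(\rho^{-1}\p_\rho J)=\rho^{-3}FJ\in\cS^{c-3}$. By Lemma \ref{lem:calc}(1) and (2),
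\begin{equation}\label{eq:step}
A\in\cA^{c-1},\qquad J\in\cA^c .
\end{equation}

Suppose that $B\in\cA^{a-3}$, and let $\tilde c=\min(2c,c+1,a)$. By \eqref{eq:step} and Lemma \ref{lem:calc}(3), the right-hand sides of \eqref{eq:regular} lie in $\cA^{\tilde c-2}$ and $\cA^{\tilde c-3}$ respectively. So \eqref{eq:step} holds with $\tilde c$ in place of $c$. The exponent remains irrational until it reaches $a$, which happens after finitely many steps. Conversely, if $J\in\cA^a$, then
\[
A=(\rho\,\p_\rho^2J-\p_\rho J)J^{-1}\in\cA^{a-1},\qquad B=(A\,\p_\rho^2J-\p_\rho^3J)J^{-1}\in\cA^{a-3}.
\]

If $J\in\cA^a$, then $\gamma=J^TJ\in\cA^a$. For the converse, the symmetry of $S$ gives $\p_\rho J=\frac12J\gamma^{-1}\p_\rho\gamma$. If $\gamma\in\cA^a$, this equation improves $J\in\cA^c$ to $J\in\cA^{\min(c+1,a)}$, and we iterate.

It is clear that $F\in\cS^a$ implies $B\in\cS^{a-3}$. Finally let $a$ be a non-integer. If $F\in\cA^a$, then $A\in\cA^{a-1}$ by Lemma \ref{lem:calc}(6), so $\rho B\in\cA^{a-2}$. When $a<2$ this means that $B\in\cA^{a-3}$. When $a>2$ the boundary value of $\rho B$ is $F_1^2-F_2$, and by Lemma \ref{lem:calc}(6) it vanishes exactly when $B\in\cA^{a-3}$. We saw above that $J\in\cA^a$ implies $F=\rho A\in\cA^a$.
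\end{proof}

We next show that no compactification of class $\cA^a$ is better than the Fermi compactification. The use of the transformation law for Christoffel symbols follows \cite{CalabiHartman,Bahuaud}. Uniqueness of smooth compactifications was proved in \cite{CH}.

\begin{prop}\label{prop:transition}
Suppose that $g$ is AH of class $\cA^a$, $a>0$, with compactified metric $\ghat=\rhat^{\,2}g$, and let $K$ be any essential subset. Then $\gbar_{ij}\in\cA^a$ in the compactified Fermi coordinates of $K$. The identity of $M$ extends to a $\cC^{a+1}_*$ diffeomorphism between the two compactifications.
\end{prop}

\begin{proof}
By Section \ref{sec:AH}, Lemma \ref{lem:S0} applies, and $\rhat=e^\phi\rho$ with $\phi$ bounded. Thus $\ghat=e^{2\phi}\gbar$, and the identity extends to a bi-Lipschitz map. Let $\Phi$ be its expression from a Fermi chart to a chart of the given compactification. In the latter chart, the Christoffel symbols $\widehat\Gamma$ and the function $q=(|d\rhat|^2_{\ghat}-1)/\rhat$ lie in $\cA^{a-1}$. We have $|d\rhat|^2_{\ghat}=|d\rho+\rho\,d\phi|^2_{\gbar}$, and the $\rho$-lines are geodesics of $\gbar$. These two facts give
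\begin{align}
2\,\p_\rho\phi&=e^\phi\,q\circ\Phi-\rho\,|d\phi|^2_{\gbar},\label{eq:phi}\\
\p_\rho^2\Phi^k&=-(\widehat\Gamma^k_{ij}\circ\Phi)\,\p_\rho\Phi^i\p_\rho\Phi^j+2\,\p_\rho\phi\,\p_\rho\Phi^k-\gbar^{ij}\p_i\phi\,\p_j\Phi^k .\label{eq:Phi}
\end{align}

We first obtain some initial regularity. Let $0<\epsilon<\min(a,1)$. Along the normal geodesics, \eqref{eq:hessian} shows that $w=e^{-\phi}=\rho/\rhat$ satisfies $w''+2w'=O(e^{-\epsilon r})$. Hence $\phi'=O(\rho^\epsilon)$, and \eqref{eq:phi} gives $|d\phi|_g^2=O(\rho^\epsilon)$. By \eqref{eq:covariant}, applied in both compactifications, $d\log\rho$ and $d\log\rhat$ have bounded covariant derivatives of all orders, so $\rho\,\p\phi\in\cS^0$. In the same way $|\nabla^jd\Phi^k|_g=O(\rho)$, so $\p\Phi\in\cS^0$. By Lemma \ref{lem:calc}(5), $\p\phi\in\cS^{c-1}$ for a small irrational $c>0$. The right-hand side of \eqref{eq:Phi} is then in $\cS^{c-1}$, and so
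\begin{equation}\label{eq:step2}
\phi\in\cA^c,\qquad\Phi\in\cA^{c+1}.
\end{equation}

By Lemma \ref{lem:calc}(3) and (4), \eqref{eq:step2} implies that $\gbar=e^{-2\phi}\Phi^*\ghat$ has components in $\cA^c$. Let $\tilde c=\min(2c,c+1,a)$. The right-hand side of \eqref{eq:phi} is in $\cA^{\tilde c-1}$, so $\phi\in\cA^{\tilde c}$. The right-hand side of \eqref{eq:Phi} is then in $\cA^{\tilde c-1}$, so $\Phi\in\cA^{\tilde c+1}$. After finitely many steps we reach $c=a$. Finally, a bi-Lipschitz map of class $\cC^{a+1}_*$ is a diffeomorphism of that class.
\end{proof}

\section{Regularization of the metric}\label{sec:regularization}

\subsection{Harmonic charts}\label{sec:harmonic}
Suppose that $g$ has bounded curvature and an essential subset. The injectivity radius is then bounded below \cite[Section 4.1]{BG}. By \cite{HH}, each point has a harmonic chart of uniform size in which $g$ and $g^{-1}$ are uniformly bounded in $\cC^{1,\beta}$, where $\beta\in(0,1)$ is fixed. In harmonic coordinates,
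\begin{equation}\label{eq:ricci}
\Delta_g=g^{kl}\p_k\p_l\ \text{ on functions},\qquad g^{kl}\p_k\p_lg_{ij}+Q_{ij}(g,\p g)=-2E(g)_{ij},
\end{equation}
with $Q$ smooth. We use the interior $L^p$ and Schauder estimates \cite{GT}, and their versions in Zygmund spaces \cite[Chapter 14]{Taylor}.

Condition $(\Ric_s)$ refers to these charts. By \eqref{eq:ricci} it bounds $g$ in $\cC^s_*$, and hence bounded harmonic functions in $\cC^{s+1}_*$, on smaller balls. It is therefore independent of the choice of charts. Similarly, bounded geometry bounds $g$ in every $\cC^m$.

The next proposition improves a comparison of metrics in $\cC^0$ to a comparison with derivatives. The patching of harmonic charts by a center of mass comes from the convergence theory of Riemannian manifolds, see \cite{Peters}.

\begin{prop}\label{prop:gauge}
Suppose that $g$ has bounded curvature and an essential subset. Let $g_0$ be a metric on a collar of a compact boundary, with $g_0,g_0^{-1}\in\cS^0$. Let $\Phi$ be a $\cC^1$ diffeomorphism from a neighborhood of infinity in $M$ onto one in the collar, with $\rho\circ\Phi\asymp e^{-r}$ and $\Phi_*g-g_0=O(\rho^a)$, $a>0$. Then there is a smooth diffeomorphism $\Psi$ between neighborhoods of infinity, with $\rho\circ\Psi\asymp e^{-r}$, such that $h=\Psi_*g-g_0$ has the following properties.
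\begin{enumerate}
\item If $g$ has bounded geometry, then $h\in\cS^b$ for every $b<a$.
\item If $E(g_0)\in\cS^a$ and $|E(g)|=O(e^{-ar})$, then $h\in\cC^2_{*,a}$, and $h\in\cC^s_{*,a}$ whenever $(\Ric_s)$ holds.
\end{enumerate}
\end{prop}

\begin{proof}
Choose small $g_0$-harmonic charts $z_i:U_i\to B_6\subset\bR^{n+1}$ of uniform size, in which $g_0$ and $g_0^{-1}$ are uniformly bounded in every $\cC^m$. We take them to have bounded overlap, with the sets $z_i^{-1}(B_1)$ covering a neighborhood of infinity. Let $\epsilon$ be the value of $\rho^a$ at the center of $U_i$. We consider only charts for which $\epsilon$ is small. All constants are independent of $i$.

\emph{Step 1: harmonic charts for $g$.} On $\Phi^{-1}(U_i)$, solve $\Delta_gx_i=0$ with $v=x_i-z_i\circ\Phi\in W^{1,2}_0$. In the $\cC^1$ chart $z_i\circ\Phi$, the function $v$ solves a uniformly elliptic equation in divergence form whose right-hand side is the divergence of a field of size $O(\epsilon)$. The energy estimate and \cite[Theorem 8.16]{GT} give
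\[
\|v\|_{W^{1,2}}+\|v\|_{L^\infty}\le C\epsilon .
\]
Away from the boundary of its domain, $x_i$ is bounded in $\cC^{2,\beta}$ in the harmonic charts of $g$. There the functions $g(dx_i^k,dx_i^l)-g_0^{kl}(x_i)$ are bounded in $\cC^{1,\beta}$ and are $O(\epsilon)$ in $L^2$, so they tend to zero uniformly with $\epsilon$. Hence $dx_i$ has bounded inverse, and $x_i$ is injective on balls of a fixed radius. It is also within $C\epsilon$ of the uniformly bi-Lipschitz map $z_i\circ\Phi$. It therefore restricts to a chart onto $B_5$. In this chart $g$ and $g^{-1}$ are bounded in $\cC^{1,\beta}$, and
\[
u=(x_i)_*g-(z_i)_*g_0\quad\text{satisfies}\quad\|u\|_{L^2(B_5)}\le C\epsilon .
\]

\emph{Step 2: estimates for $u$.} In case (1), $u$ is bounded in every $\cC^m$ on smaller balls. Interpolating with the $L^2$ bound, we find that it is $O(\epsilon^\vartheta)$ in every $\cC^m(B_4)$, for every $\vartheta<1$. In case (2), subtracting the equations \eqref{eq:ricci} for the two metrics gives
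\[
g^{kl}\p_k\p_lu+b_1*\p u+b_0*u=-2\big((x_i)_*E(g)-(z_i)_*E(g_0)\big),
\]
where $b_0$ and $b_1$ are smooth functions of $g$, $\p g$ and the $2$-jet of $g_0$. The $L^p$ estimates give $u=O(\epsilon)$ in $W^{2,p}$ for all $p<\infty$. Thus $g^{kl}\p_k\p_lu=O(\epsilon)$ in $L^\infty$, and so $u=O(\epsilon)$ in $\cC^2_*$. Under $(\Ric_s)$, the equation improves a bound $O(\epsilon)$ in $\cC^t_*$, $t\ge2$, to one in $\cC_*^{\min(t+1,s)}$. In all cases we obtain
\[
\|u\|_{\cC^s_*(B_4)}\le C\epsilon_1,
\]
where $\epsilon_1=\epsilon^\vartheta$ and $s$ is arbitrary in case (1), and $\epsilon_1=\epsilon$ and $s$ is as stated in case (2).

\emph{Step 3: patching.} Let $\psi_i=z_i^{-1}\circ x_i$. On an overlap, the maps $f=x_j\circ x_i^{-1}$ and $f_0=z_j\circ z_i^{-1}$ differ by $O(\epsilon)$. Their components are harmonic for $g$ and $g_0$ respectively, so
\[
g^{kl}\p_k\p_l(f-f_0)=(g_0^{kl}-g^{kl})\,\p_k\p_lf_0 .
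\]
Consequently $\psi_j\circ\psi_i^{-1}$ is within $C\epsilon_1$ of the identity in $\cC^{s+1}_*$, on the set where $|x_i|,|x_j|<3$.

Let $\chi\in\cC^\infty_c(B_2)$ be nonnegative and equal to $1$ on $B_{3/2}$. Define $\Psi(p)$ to be the $g_0$-center of mass \cite{Karcher} of the points $\psi_j(p)$, with weights $\chi(x_j(p))/\sum_l\chi(x_l(p))$. The center of mass of nearby points is a smooth function of the points and the weights, with uniform bounds, and it equals $q$ when all the points equal $q$. The weights are bounded in $\cC^{s+1}_*$ in the chart $x_i$. Hence $\Psi\circ\psi_i^{-1}$ is within $C\epsilon_1$ of the identity in $\cC^{s+1}_*$ on $z_i^{-1}(B_2)$.

In particular $\Psi$ maps $x_i^{-1}(B_2)$ diffeomorphically onto a set containing $z_i^{-1}(B_1)$. Since $\Psi$ is within $C\epsilon$ of $\Phi$, two points with the same image lie in a common set $x_i^{-1}(B_2)$, and so coincide. Thus $\Psi$ is a diffeomorphism near infinity, and $\Psi_*g-g_0=O(\epsilon_1)$ in $\cC^s_*$ on each $z_i^{-1}(B_1)$. The map $\Psi$ does not depend on $s$ or $\vartheta$.
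\end{proof}

\subsection{Smoothing by the Ricci flow}
The estimates of orders $0$ and $1$ in the next lemma are due to Hu, Qing and Shi \cite{HQS}.

\begin{lemma}\label{lem:flow}
Suppose that $g$ has an essential subset and is ALH of order $a>0$. Then there is a complete metric $g_0$ on $M$ such that
\[
|g_0-g|=O(e^{-ar}),\qquad|\nabla_{g_0}^j\cE(g_0)|=O(e^{-ar})\quad\text{for all }j\ge0 .
\]
It has an essential subset, and the $g_0$-distance to that subset is $r+O(1)$.
\end{lemma}

\begin{proof}
By Shi's theorem \cite{Shi} and a rescaling, the flow $\p_tg=-2E(g)$ has a smooth complete solution on some interval $[0,T]$, with $|\nabla^j\cR|\le C_jt^{-j/2}$. Hyperbolic metrics are stationary, so the evolution of curvature takes the form $(\p_t-\Delta)\cE=g*\cE+\cE*\cE$. Commuting derivatives and using Shi's bounds, we find that $f_j=t^j|\nabla^j\cE|^2$ satisfies
\[
(\p_t-\Delta)f_j\le jt^{j-1}|\nabla^j\cE|^2-2t^j|\nabla^{j+1}\cE|^2+C\sum_{i\le j}f_i .
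\]
For each $m$, the bounded function $f=\sum_{j\le m}f_j/j!$ therefore satisfies $(\p_t-\Delta)f\le Cf$.

Modify $r$ on a compact set so that it is smooth on $M$. Its gradient and Hessian are bounded at $t=0$. They stay bounded because $|\p_t\Gamma|\le Ct^{-1/2}$. For large $C_1$ and every $\delta>0$, the function $e^{C_1t}(C_1e^{-2ar}+\delta e^r)$ is then a supersolution that dominates $f$ at $t=0$ and near infinity. Applying the maximum principle and letting $\delta\to0$, we get $|\nabla^j\cE|\le C_jt^{-j/2}e^{-ar}$.

Put $g_0=g(T)$. Integration in $t$ shows that the two metrics, and their connections, differ by $O(e^{-ar})$. Hence $|dr|_{g_0}=1+O(e^{-ar})$ and $\nabla^2_{g_0}e^r=e^r(g_0+o(1))$. The last assertion follows from this and Lemma \ref{lem:essential}.
\end{proof}

We can now prove the first two theorems.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Assume (3). Lemma \ref{lem:S0} gives $F\in\cS^0$, and Lemma \ref{lem:calc}(7) gives $F\in\cA^b$ for every $b<a$. By Proposition \ref{prop:fermi}, $\gbar_{ij}\in\cA^b\subset\cC^b_*$ for every non-integer $b<a$. This proves (2), which clearly implies (1).

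Assume (1), and let $b<c<a$ with $b$ not an integer. In a compactification of class $\cC^c_*$, Lemma \ref{lem:calc}(8) gives $g=g_0+O(\rho^c)$ near the boundary, with $g_0$ AH of class $\cA^c$. Proposition \ref{prop:gauge}(1), with $\Phi$ the identity, gives $\Psi_*g-g_0\in\cS^b$. Attaching the boundary to $M$ by means of $\Psi$, we see that $g$ is AH of class $\cA^b$. By Propositions \ref{prop:transition} and \ref{prop:fermi}, $F\in\cA^b$, and $F_2=F_1^2$ if $b>2$. Taylor's theorem in $\rho$ gives the expansion to order $b$, so (3) holds. Proposition \ref{prop:transition} also gives the independence of $K$.

The last statement is the case $a=\infty$, since a smooth AH metric has bounded geometry and an essential subset.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
If $|\nabla^j\cE|=O(e^{-ar})$ for all $j$, then $F\in\cS^a$ by Lemma \ref{lem:S0} and \eqref{eq:covariant}. Proposition \ref{prop:fermi} then shows that the Fermi compactification is of class $\cA^a\subset\cC^a_*$.

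In general this applies to the metric $g_0$ of Lemma \ref{lem:flow}, which is therefore AH of class $\cA^a$ with $E(g_0)\in\cS^a$. If $(\Ric_a)$ holds, Proposition \ref{prop:gauge}(2) gives $\Psi_*g\in\cA^a+\cC^a_{*,a}=\cC^a_*$.

Conversely, let $g$ be AH of class $\cC^a_*$. Write $g=g_0+h$ near the boundary, with $g_0\in\cA^a$ and $h\in\cC^a_{*,a}$. Since $a>2$, we have $E(g)-E(g_0)\in\cC^{a-2}_{*,a}$. Hence $E(g_0)=O(\rho^a)$. As $E(g_0)\in\cA^a$, Lemma \ref{lem:calc}(5) gives
\begin{equation}\label{eq:Eg0}
E(g_0)\in\cS^a .
\end{equation}
Thus $E(g)\in\cC^{a-2}_{*,a}$. The transition maps between rescaled Whitney balls and harmonic charts are bounded in $\cC^{a+1}_*$ by elliptic regularity, so $(\Ric_a)$ holds. The optimality of the exponent is shown by the first example below.
\end{proof}

\subsection{Examples}\label{sec:examples}
On $\bR^{n+1}$ consider $g=dt^2+(1+v(t))^2\sinh^2t\;g_{\bS^n}$. We take $v$ to be one of the two functions below, cut off so as to vanish on a large interval $[0,R]$. We have
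\[
F=\frac{v''+2v'\coth t}{1+v}\,I,
\]
and the tangential sectional curvatures are $-1+O(|v|+|v'|)$. For large $R$ the curvature is negative, and the unit ball is an essential subset with $r=t-1$.

Let $v=e^{-at}\sin t$. Then $|\nabla^j\cE|=O(e^{-ar})$ for all $j$, and $e^{ar}F$ is bounded but has no limit. So $F$ has no expansion to an order greater than $a$. By Theorem \ref{thm:A}, $g$ is not AH of class $\cC^b_*$ for any $b>a$.

Let $v=t^{-2}e^{-at}\sin(t^2)$ with $a>2$. Then $g$ has bounded geometry and is ALH of order $a$, so $F$ has an expansion to order $a$ with zero coefficients. However,
\[
\Scal+n(n+1)=\big(8n\sin(t^2)+o(1)\big)e^{-at},
\]
so $(\Ric_a)$ fails. By Theorem \ref{thm:B}, $g$ is not AH of class $\cC^a_*$.

\section{The case of fast decay}\label{sec:fast}

In this section we prove Theorem \ref{thm:C}. We pass to the limit in the structure equations of the level sets, as Shi and Tian \cite{ShiTian} did to find the conformal infinity. The limit determines a hyperbolic end in the normal form described in \cite[Chapter 7]{FG}.

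\subsection{Construction of the hyperbolic end}
Let $a>a_n$, and use the Jacobi system of the metric $g_0$ of Lemma \ref{lem:flow}, for which $J\in\cA^a$. Define one-forms $\sigma^i$ and $\tau^i$ by
\[
\theta=e^r\sigma+e^{-r}\tau,\qquad\eta=e^r\sigma-e^{-r}\tau .
\]
By \eqref{eq:jacobi},
\[
\sigma'=\tfrac12e^{-r}F\theta=O(e^{-ar}),\qquad\tau'=-\tfrac12e^rF\theta=O(e^{(2-a)r}),\qquad\omega'=O(e^{(1-a)r}).
\]
Since $a>2$, all three converge uniformly as $r\to\infty$. Let $d$ be the exterior derivative on $Y$ and $D=d+\omega\wedge$. We have $D\theta=0$, and $\eta^i\wedge\theta^i=0$ by the symmetry of $S$. The Codazzi and Gauss equations give
\[
D\eta=O(e^{(2-a)r}),\qquad d\omega^i_j+\omega^i_k\wedge\omega^k_j=\eta^i\wedge\eta^j-\theta^i\wedge\theta^j+O(e^{(2-a)r}).
\]
From now on $\sigma,\tau,\omega$ denote the limits. In the sense of distributions they satisfy
\begin{equation}\label{eq:structure}
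D\sigma=0,\qquad\sigma^i\wedge\tau^i=0,\qquad d\omega^i_j+\omega^i_k\wedge\omega^k_j=-2(\sigma^i\wedge\tau^j+\tau^i\wedge\sigma^j).
\end{equation}
Here $\sigma$ is the coframe with matrix $J|_{\rho=0}$, and so is $\cC^2$. The connection forms of the level sets are smooth functions of $J$ multiplied by $\p_yJ$. They lie in $\cA^{a-1}$, so $\omega$ is $\cC^1$.

\begin{lemma}\label{lem:cotton}
$D\tau=0$.
\end{lemma}

\begin{proof}
This is trivial if $n=1$. Before passing to the limit we have $D\tau=O(e^{(3-a)r})$, which settles the case $a>3$. It remains to treat $n\ge4$.

The two-forms $C^i=D\tau^i$ are distributions of order one, so they can be multiplied by $\cC^1$ functions. The Bianchi identity, applied to the last equation of \eqref{eq:structure}, gives $\sigma^i\wedge C^j=\sigma^j\wedge C^i$. In the rest of the proof indices are not summed. Taking the wedge product with $\sigma^j$, we get $\sigma^i\wedge\sigma^j\wedge C^j=0$ for all $i$. As $n\ge4$, the three-form $\sigma^j\wedge C^j$ vanishes. Hence $C^j=\sum_{k\ne j}\ell^j_k\,\sigma^j\wedge\sigma^k$. The identity now says that $\ell^i_k+\ell^j_k=0$ for distinct $i,j,k$. There are at least three indices different from $k$, so all the $\ell^j_k$ vanish.
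\end{proof}

The continuous metric
\[
g_H=dr^2+\sum_i(e^r\sigma^i+e^{-r}\tau^i)^2
\]
is independent of the frame on $Y$, and $|g_H-g_0|=O(e^{-ar})$ by the estimates for $\sigma'$ and $\tau'$. We construct local isometries from $g_H$ to the hyperboloid in Minkowski space $\bR^{n+1,1}$.

On a ball in $Y$ we look for a frame $(\xi,\zeta,Z_1,\dots,Z_n)$ of $\bR^{n+1,1}$. The vectors $\xi$ and $\zeta$ are to be null and future directed with $\langle\xi,\zeta\rangle=-\frac12$, and the $Z_i$ orthonormal and orthogonal to both. We require
\begin{equation}\label{eq:frame}
d\xi=\sigma^iZ_i,\qquad d\zeta=\tau^iZ_i,\qquad dZ_j=\omega^i_jZ_i+2\tau^j\xi+2\sigma^j\zeta .
\end{equation}
This is an equation $dU=U\Lambda$, where $\Lambda$ is a continuous one-form with values in the Lorentz Lie algebra. Equations \eqref{eq:structure} and Lemma \ref{lem:cotton} say that $d\Lambda+\Lambda\wedge\Lambda=0$ weakly.

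Such an equation has a $\cC^1$ solution, unique up to a constant Lorentz transformation (compare \cite{HW}). Indeed, the curvature of a mollification $\Lambda_\delta$ is $\Lambda_\delta\wedge\Lambda_\delta-(\Lambda\wedge\Lambda)_\delta$, which tends to zero uniformly. Integrating $\Lambda_\delta$ along rays therefore gives bounded frames $U_\delta$ with $U_\delta^{-1}dU_\delta-\Lambda_\delta\to0$ uniformly, and these converge in $\cC^1$.

The map $X=e^r\xi+e^{-r}\zeta$ satisfies $\langle X,X\rangle=-1$ and $\langle dX,dX\rangle=g_H$. Write vectors as $(\xi^0,\vec\xi\,)$. In the Poincar\'e ball $X$ becomes
\[
\Pi(y,\rho)=\frac{\vec\xi+\rho^2\vec\zeta}{\rho+\xi^0+\rho^2\zeta^0},
\]
which is $\cC^1$ up to $\rho=0$. There $\Pi=\vec\xi/\xi^0$ pulls the round metric back to $(\xi^0)^{-2}\sum(\sigma^i)^2$, and $\p_\rho\Pi$ is a nonzero inward normal vector. So the maps $\Pi$ are local $\cC^1$ charts on $Y\times[0,\rho_0)$, for small $\rho_0$, with values in the closed ball. By the uniqueness for \eqref{eq:frame}, their transition maps are M\"obius transformations. They define a smooth structure in which $g_H$ is a smoothly conformally compact hyperbolic metric.

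The identity is a $\cC^1$ diffeomorphism from a neighborhood of infinity in $M$ onto this hyperbolic end, and $|g-g_H|=O(e^{-ar})$. Proposition \ref{prop:gauge}(2) now gives the decomposition in Theorem \ref{thm:C}, with $\Psi^*g_H$ as the hyperbolic metric.

If $Y$ is simply connected, the charts $\Pi$ continue to a global map. For $n\ge2$ its restriction to $Y$ is a covering of $\bS^n$, hence a diffeomorphism. So $\Pi$ identifies a neighborhood of infinity with one in $\bH^{n+1}$.

\subsection{Sharpness of the threshold}
Let $n\ge2$. For $n\ge3$, let $\gamma$ be a metric on $\bS^n$ that is not locally conformally flat, and let $P$ be its Schouten tensor. For $n=2$, let $\gamma$ be the round metric, and let $P$ be a symmetric tensor with $\operatorname{tr}P=1$ and $d^\nabla P\ne0$. Consider a metric on $\bR^{n+1}$ given near infinity by
\[
g=\rho^{-2}\Big(d\rho^2+\gamma\big((I-\tfrac12\rho^2P)^2\,\cdot\,,\cdot\big)\Big).
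\]
Here $F=0$ and $S=I+\rho^2P+O(\rho^4)$. By the Gauss and Codazzi equations, the other components of $\cE$ are, up to sign,
\[
\rho^2(\cR_\gamma-P\owedge\gamma)+O(\rho^4)\qquad\text{and}\qquad\rho^3\,d^\nabla P+O(\rho^5).
\]
The tensor $\cR_\gamma-P\owedge\gamma$ vanishes for $n=2,3$, and is the Weyl tensor of $\gamma$ for $n\ge4$. Hence $\cE\in\cS^{a_n}$.

If Theorem \ref{thm:C} held for $a=a_n$, there would be a hyperbolic metric $g_H$ with $g_H-g\in\cS^{a_n}$. It would induce metrics $\rho^{-2}\gamma_\rho$ on the level sets of $\rho$, with $\gamma_\rho\to\gamma$ in $\cC^1$, and shape operators $S_H=S+O(\rho^{a_n})$.

For $n=2,3$, the tensors $\rho^{-2}(S_H-I)$ satisfy the Codazzi equation for $\gamma_\rho$ and converge uniformly to $P$. Hence $d^\nabla P=0$. This contradicts the choice of $P$, since for $n=3$ it is the vanishing of the Cotton tensor. For $n\ge4$, the Gauss equation and $S_H-I=O(\rho^2)$ show that the Weyl tensor of $\gamma_\rho$ is $O(\rho^2)$. It converges in distributions to the Weyl tensor of $\gamma$, which is again a contradiction. This completes the proof of Theorem \ref{thm:C}.

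\section{The Einstein case}\label{sec:einstein}

For an Einstein metric the Weyl tensor satisfies the elliptic equation
\begin{equation}\label{eq:weyl}
\Delta\cW+2n\cW=\cW*\cW ,
\end{equation}
see \cite[Lemma 4.4]{BG}. If there is an essential subset and $|\cW|=O(e^{-cr})$ with $c>0$, then $|\nabla^j\cW|=O(e^{-cr})$ for all $j$ \cite[Theorem 4.3]{BG}. We use \eqref{eq:weyl} to remove the loss in Lemma \ref{lem:calc}(7).

\begin{proof}[Proof of Theorem \ref{thm:D}]
Put $a=k+\alpha$. If $n\le2$, then $\cE=0$ and the result follows from Theorem \ref{thm:A}. So let $n\ge3$, and denote by $w$ the components of $\cW$ in the parallel frame.

Suppose that $g$ is AH of class $\cC^a_*$. Write $g=g_0+h$ as in the proof of Theorem \ref{thm:B}. Since $E(g)=0$, \eqref{eq:Eg0} holds, and $(\Ric_s)$ holds for every $s$. By Proposition \ref{prop:gauge}(2), $g$ is AH of class $\cA^a$. Propositions \ref{prop:transition} and \ref{prop:fermi} give $J\in\cA^a$, and so $w\in\cA^a\subset\cC^{k,\alpha}$. Taylor's theorem gives the expansion. It begins at $j=2$ because $\rho^{-2}w$ represents the Weyl tensor $\overline\cW$ of the $\cC^2$ metric $\gbar$.

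Conversely, suppose that $\cW$ has the stated expansion.

\emph{Step 1: regularity below $a$.} All covariant derivatives of $\cW$ are $O(e^{-2r})$. So $w\in\cS^2$, and $J\in\cA^2$ by Proposition \ref{prop:fermi}. By Lemma \ref{lem:calc}(7) and (6), $w\in\cA^b$ and $\rho^{-2}w\in\cA^{b-2}$ for $2<b<a$. The tensor $\cW$ is divergence free, so the conformal transformation law gives
\[
\rho\,\overline{\operatorname{div}}\,\overline\cW=(n-2)\,\overline\cW(\p_\rho,\cdot,\cdot,\cdot).
\]
The left-hand side tends to zero with $\rho$. Hence $F_2=0=F_1^2$, and Proposition \ref{prop:fermi} gives $J\in\cA^b$ for every $b<a$.

\emph{Step 2: an elliptic estimate.} Fix $b_0\in(k,a)$ and let $N=k+1$. Absorbing the quadratic term into a coefficient, we write \eqref{eq:weyl} as
\[
\sum_{|\mu|\le2}c_\mu\,\rho^{|\mu|}\p^\mu w=0,\qquad c_\mu\in\cA^{b_0},
\]
with principal part $\rho^2\gbar^{ij}\p_i\p_j$. Differentiate $N$ times. Consider a term $\p^ic_\mu\,\p^{N-i}(\rho^{|\mu|}\p^\mu w)$ with $i\ge1$. If $i<N$, both factors are in $\cS^0$. If $i=N$, the term is in $\cS^{b_0-N}\cdot\cS^2\subset\cS^0$. So the array $u$ of all derivatives of $w$ of order $N$ satisfies a system
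\[
\rho^2\gbar^{ij}\p_i\p_ju+p_1*\rho\,\p u+p_0*u=f,\qquad p_0,p_1,f\in\cS^0 .
\]
For $b_0\le b<a$, the quantity
\[
L=L(b)=1+\sup\rho^{N-b}|\p^Nw|
\]
is finite. The supremum is taken over a finite atlas with frames. Shrinking the charts, while still covering $Y$, changes $L$ by a bounded factor, because the changes of chart and frame are smooth and independent of $\rho$, and the lower derivatives of $w$ are bounded. Interior estimates on Whitney balls give
\begin{equation}\label{eq:L}
|\p^mw|\le C_mL\,\rho^{b-m}\qquad(m\ge N).
\end{equation}
Here and below the constants are independent of $b$.

\emph{Step 3: the endpoint.} The remainder $v$ in the expansion of $w$ satisfies $|v|\le C\rho^b$, and $\p_\rho^mv=\p_\rho^mw$ for $m\ge N$. Interpolation between $v$ and $\p_\rho^{2N}v$ on each line $y=\mathrm{const}$ gives
\[
|\p_\rho^Nw|\le CL^{1/2}\rho^{b-N}.
\]
Interpolation on Whitney balls between this bound and \eqref{eq:L} with $m=3N$ gives
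\[
|\p^N\p_\rho^Nw|\le CL^{3/4}\rho^{b-2N}.
\]
Integrate $N$ times from $\rho=1$. Since $b-N<a-N<0$, we obtain $|\p^Nw|\le CL^{3/4}\rho^{b-N}$. Thus $L\le CL^{3/4}$, and $L$ is bounded independently of $b$.

Letting $b\to a$ in \eqref{eq:L}, we find that $w\in\cA^a$. In particular $F\in\cA^a$, and Proposition \ref{prop:fermi} shows that $\gbar_{ij}\in\cA^a\subset\cC^{k,\alpha}$.
\end{proof}

\end{document}
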